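\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\oH{\overline{\mathbb H}}
\newcommand\fm{\mathfrak m}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\wti[1]{\widetilde{#1}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\End{\operatorname{End}}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Classifying star operations]{Classifying star operations on graded affine Hecke algebras}
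\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Barbasch and Ciubotaru that, up to inner conjugation, a graded affine Hecke algebra has only the two admissible star operations $\star$ and $\bullet$. Their precise formulation needs a correction: the inner conjugation cannot be omitted, and a few degenerate parameters allow an extra rescaling. We determine all admissible automorphisms and anti-automorphisms, for every simple root system and all real parameters. We also derive their classification of $\bullet$-unitary spherical modules from a two-term recurrence, without the Dirac operator and for all positive parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The unitarity algorithm of \cite{ALTV} compares the hermitian forms attached to two star operations. Barbasch and Ciubotaru \cite{BC1} study the analogous operations $\star$ and $\bullet$ for a graded affine Hecke algebra $\bH$. Their main result is that there are essentially no others. They also find the $\bullet$-unitary spherical modules. We prove both results directly from the defining relations, using only the description of the center of $\bH$ and textbook facts about finite reflection groups.

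\subsection{} The classification is stated as \cite[Proposition 3.4.3]{BC1} and is recalled in \cite{BC2}. It asserts that, for a simple root system, an admissible involution $\kappa$ acts on the space $V$ of real linear generators by one of the two formulas
\begin{equation}\label{e:two}
\kappa(\om)=\om\quad(\om\in V),\qquad\text{or}\qquad
\kappa(\om)=t_{w_0}\delta(\om)t_{w_0}\quad(\om\in V).
\end{equation}
\emph{Taken literally, this is false.} Conjugation by a unit $z$ of the center of $\bC[W]$ is admissible, and it is an involution if $z^2=1$; see Example \ref{ex:counter}. What holds is the version ``up to inner conjugation'' announced in the abstract of \cite{BC1}, with an extra rescaling for degenerate parameters. This is Theorem \ref{t:main}, in which $\kappa$ need not be an involution. The theorem also gives (\ref{e:two}) exactly, for all parameters, for involutions with $\kappa(V)\subset V+\bC[W]$. That condition is clearly necessary for (\ref{e:two}).

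As in \cite{BC1}, the leading term and the lower order term of $\kappa(\om)$ are treated separately. Most of the argument there concerns the lower order term: it splits into cases, reduces to reflections by studying eigenvalues, and finds the coefficients by induction on roots. We use the same commutator identity, but for the equivariant generators $\wti\om$ of \cite{Dr,RS,BCT}. In these generators the lower order term is zero, and one substitution proves it (Lemma \ref{l:lower}). This lemma and Schur's lemma already give (\ref{e:two}) whenever it is true.

The leading term is the subject of \cite[Lemma 3.4.2]{BC1}, where the error occurs. We replace that lemma by a degree count (section \ref{s:leading}). This step is longer than the invalid one it replaces, and we know of no earlier correct proof. It was suggested by the theorem of Motzkin and Taussky \cite{MT} on pencils of diagonalizable matrices, which we do not use. A complementary rigidity result, for automorphisms fixing the polynomial subalgebra rather than $\bC[W]$, is in \cite[section 3.1]{AO}.

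\subsection{} The $\bullet$-unitary spherical modules for equal parameters are determined in \cite[Theorem 6.3.3]{BC1}. That proof uses the Dirac inequality, the reducibility points of the principal series, and deformations of signatures in a hyperplane arrangement. In section \ref{s:spherical}, all of this is replaced by a recurrence for the norms of the weight components of the spherical vector. The resulting Theorem \ref{t:spherical} contains their theorem in full and allows unequal parameters.

Two ingredients of that section are known. The semisimplicity of the polynomial action on a $\bullet$-unitary module is \cite[Proposition 2.3.2]{BC3}. The construction of a positive form from a product over roots goes back to Opdam \cite{O} and \cite[Lemma 6.3.2]{BC1}; the product we use is the rational form of Macdonald's $c$-function \cite{Ma}.

\section{Star operations: definitions and examples}

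\subsection{The algebra}
Let $\Phi=(V,R,V^\vee,R^\vee)$ be a reduced real root system, not necessarily crystallographic. Write $R^+$ and $\Pi$ for the positive and simple roots, $W$ for the Weyl group, and $w_0$ for its longest element. We call $\Phi$ \emph{simple} if $R$ is irreducible and spans $V$. In that case $V_\bC$ is a nontrivial irreducible $W$-module. Let $k:R\to\bR$ be $W$-invariant, and view $\bA=S(V_\bC)$ as the ring of polynomial functions on $V_\bC^\vee$.

\begin{definition}[\cite{L}]
The graded affine Hecke algebra is the space $\bH=\bC[W]\otimes\bA$, where $\bC[W]=\bigoplus_w\bC t_w$ and $\bA$ are subalgebras and
\begin{equation}\label{e:rel}
a\,t_{s_\al}-t_{s_\al}s_\al(a)=k_\al\,\frac{a-s_\al(a)}{\al},\qquad a\in\bA,\ \al\in\Pi.
\end{equation}
\end{definition}

The center of $\bH$ is $\bA^W$ \cite{L}. Filter $\bH$ by the degree in $\bA$. The associated graded algebra is $\oH=\bC[W]\ltimes\bA$, which is the case $k=0$.

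A \emph{star operation} is a conjugate linear involutive anti-automorphism. The relations show that $\bH$ has a conjugate linear automorphism fixing $V$ and all $t_w$, and a linear anti-automorphism fixing $V$ and inverting all $t_w$. Their composite is the star operation $\bullet$. Since $-w_0$ permutes $\Pi$ and preserves $k$, there is also an automorphism $\delta$ with $\delta(t_w)=t_{w_0ww_0}$ and $\delta(\om)=-w_0(\om)$ for $\om\in V_\bC$. The second star operation is $\star=\Ad t_{w_0}\circ\delta\circ\bullet$, where $\Ad u(h)=uhu^{-1}$. Thus $\bullet$ and $\star$ act on $V$ by the two formulas (\ref{e:two}).

\subsection{Equivariant generators}
For $\om\in V_\bC$, put
\[
T_\om=\frac12\sum_{\beta>0}k_\beta(\om,\beta^\vee)\,t_{s_\beta},\qquad \wti\om=\om-T_\om .
\]
Call $k$ \emph{degenerate} if the reflections $s_\beta$ with $k_\beta\ne0$ all commute. For simple $\Phi$ this means that $k=0$, or the rank is one, or the type is $B_n$ or $C_n$ and $k$ is supported on an orbit of type $A_1^n$. The identities in the next lemma are standard \cite{RS,BCT}; we include their proofs.

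\begin{lemma}\label{l:tilde}
Let $\om,\eta\in V_\bC$ and $w\in W$.
\begin{enumerate}
\item $t_w\wti\om t_w^{-1}=\wti{w(\om)}$.
\item $t_{w_0}\delta(\om)t_{w_0}=-\wti\om+T_\om$.
\item $[\wti\om,\wti\eta]=-[T_\om,T_\eta]\in\bC[W]$.
\item If $k$ is nondegenerate, these commutators are not all zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $s=s_\al$ with $\al\in\Pi$, both $t_s\om t_s-s(\om)$ and $t_sT_\om t_s-T_{s(\om)}$ equal $k_\al(\om,\al^\vee)t_s$. The first equality is (\ref{e:rel}), and the second holds because $s$ permutes $R^+\setminus\{\al\}$.

(2) Since $-w_0$ permutes $R^+$, we have $\delta(\wti\om)=\wti{\delta(\om)}$. By (1), $\Ad t_{w_0}\circ\delta$ negates $\wti\om$, and it fixes $T_\om\in\bC[W]$.

(3) By (1), $[\wti\om,T_\eta]=\frac12\sum_{\beta>0}k_\beta(\om,\beta^\vee)(\eta,\beta^\vee)\wti\beta\,t_{s_\beta}$ is symmetric in $\om,\eta$. So the cross terms cancel in $0=[\wti\om+T_\om,\wti\eta+T_\eta]$.

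(4) The roots on which $k\neq0$ form a root system $R'$. It has two simple roots $\al,\beta$ (for $R'\cap R^+$) such that $s_\al s_\beta$ has order $n\ge3$. Put $\gamma_0=-\beta$, $\gamma_1=\al$ and $\gamma_{i+1}=-s_{\gamma_i}(\gamma_{i-1})$. Then $\gamma_1,\dots,\gamma_n$ are the positive roots of $R'$ in the plane of $\al,\beta$. The pairs of positive roots of $R'$ with $s_\gamma s_{\gamma'}=s_\al s_\beta$ lie in this plane, and they are $(\al,\beta)$ and $(\gamma_{i+1},\gamma_i)$, $1\le i<n$. The recursion gives $k_{\gamma_{i+1}}k_{\gamma_i}\,\gamma_{i+1}^\vee\wedge\gamma_i^\vee=-k_\al k_\beta\,\al^\vee\wedge\beta^\vee$. Hence the coefficient of $t_{s_\al s_\beta}$ in $[T_\om,T_\eta]$, as an alternating form in $\om,\eta$, is $\frac{2-n}4k_\al k_\beta\,\al^\vee\wedge\beta^\vee\neq0$.
\end{proof}

\subsection{Admissible maps}

\begin{definition}[{\cite[Definition 3.4.1]{BC1}}]
An automorphism of $\bH$ is \emph{admissible} if it preserves the filtration and fixes every $t_w$. An anti-automorphism is \emph{admissible} if it preserves the filtration and inverts every $t_w$.
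\end{definition}

The filtered pieces are finite dimensional, so an admissible map is bijective on each of them and induces a graded bijection of $\oH$.

\begin{example}\label{ex:counter}
Let $\Phi$ be simple, $e=|W|^{-1}\sum_wt_w$, and $z=1-2e$. Then $z$ is central in $\bC[W]$, $z^2=1$ and $z^\bullet=z$. So $\Ad z$ is an admissible involutive automorphism, and $\Ad z\circ\bullet$ is an admissible star operation. In $\oH$ we have $e\om e=0$, and therefore
\[
z\om z^{-1}=\om-\frac2{|W|}\sum_{y\in W}(\om+y(\om))\,t_y,\qquad\om\in V.
\]
In rank at least two, the coefficient of a reflection $y$ is not identically zero. The maps (\ref{e:two}) have leading term $\pm\om$, so neither of them is $\Ad z$ on $V$. In rank one, $\bH$ is presented by $t^2=1$ and $t\wti\al=-\wti\al t$, and $\wti\al\mapsto\wti\al t$ defines an admissible involution not covered by (\ref{e:two}).

These examples contradict \cite[Lemma 3.4.2, Proposition 3.4.3]{BC1}. The proof of that lemma passes from $\sum_{x,y}f_xf_y(\om)t_{xy}=\om$ to the vanishing of each $f_xf_y$ with $xy\ne1$, whereas only the sums with a given product $xy$ must vanish.
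\end{example}

\section{Star operations: the classification}

In this section $\Phi$ is simple. Automorphisms in sections \ref{s:lower} and \ref{s:leading} are $\bC$-linear.

\subsection{Lower order terms}\label{s:lower}

\begin{lemma}\label{l:lower}
Let $\kappa$ be an admissible automorphism of $\bH$ and $c\in\bC^\times$. If $\kappa(\om)\in c\,\om+\bC[W]$ for all $\om\in V_\bC$, then $\kappa(\wti\om)=c\,\wti\om$ for all $\om\in V_\bC$.
\end{lemma}

\begin{proof}
Write $\kappa(\wti\om)=c\,\wti\om+\sum_yf_y(\om)t_y$ with linear forms $f_y$. Applying $\kappa$ to Lemma \ref{l:tilde}(1) gives
\begin{equation}\label{e:equiv}
f_{wyw^{-1}}(w(\om))=f_y(\om).
\end{equation}
In particular $f_1$ is $W$-invariant, so $f_1=0$. By Lemma \ref{l:tilde}(3), $[\kappa(\wti\om),\kappa(\wti\eta)]$ lies in $\bC[W]$. The vanishing of its part of degree one says that
\begin{equation}\label{e:comm}
f_y(\eta)\,(\om-y(\om))=f_y(\om)\,(\eta-y(\eta)).
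\end{equation}
For $y\ne1$, choose an eigenvector $\eta$ of $y$ with eigenvalue different from $1$. Then (\ref{e:equiv}) with $w=y$ gives $f_y(\eta)=0$, and (\ref{e:comm}) gives $f_y(\om)=0$ for all $\om$.
\end{proof}

\subsection{Leading terms}\label{s:leading}
The first lemma is a special case of the fact that pointwise inner automorphisms of finitely generated Coxeter groups are inner \cite{CM}. Here is a direct proof.

\begin{lemma}\label{l:inner}
Let $g\in GL(V_\bC)$. If $gwg^{-1}$ lies in the $W$-conjugacy class of $w$ for every $w\in W$, then $g\in\bC^\times W$.
\end{lemma}

\begin{proof}
The map $\overline g^{-1}g$ commutes with $W$, so it is a scalar, and we may rescale $g$ to be real. Then $g$ permutes the chambers. After multiplying by an element of $W$, it preserves the fundamental chamber and induces an automorphism of the Coxeter graph. If this automorphism is trivial, $g$ is a scalar.

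If $w_0\ne-1$, the type is $A_n$, $D_{2n+1}$, $E_6$ or $I_2(2n+1)$. The only nontrivial graph automorphism then comes from $-w_0$, and we are done. Suppose $w_0=-1$. Each edge $E$ of the chamber spans the fixed space of an element of $W$, namely a product of all simple reflections but one. The hypothesis gives $gE=\pm wE$ for some $w\in W$. Since $-1\in W$ and the closed chamber is a fundamental domain, $gE=E$. So the graph automorphism is trivial.
\end{proof}

For $\nu\in V_\bC^\vee$, let $I_\nu\subset\bA$ be the ideal of the finite set $W\nu$, and put $\fm_\nu=I_\nu\cap\bA^W$. Let $\pi_\nu$ be the representation of $\oH$ on $\oH\otimes_\bA\bC_\nu=\bC[W]$:
\[
\pi_\nu(t_ya)\,t_x=a(x\nu)\,t_{yx},\qquad x,y\in W,\ a\in\bA.
\]
Its kernel is $J_\nu=\bC[W]\,I_\nu$, of codimension $|W|\,|W\nu|$. In particular, $\pi_\nu$ maps onto $\End\bC[W]$ when $\nu$ is regular.

We use Chevalley's theorem in the following form \cite[Chapter 3]{Hu}: $\bA$ has a homogeneous $\bA^W$-basis $\{a_w\}_{w\in W}$ with $\deg a_w=\ell(w)$. Since $\ell(w)+\ell(w_0w)=|R^+|$, these degrees add up to $d\,|R^+|$, where $d=|W|/2$.

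\begin{proposition}\label{p:leading}
Let $\kappa$ be a graded automorphism of $\oH$ fixing every $t_w$. There are $c\in\bC^\times$ and a unit $z$ of the center of $\bC[W]$ such that $\kappa(\om)=c\,z\om z^{-1}$ for all $\om\in V_\bC$.
\end{proposition}

\begin{proof}
Consider the commutative algebras $C_\nu=\pi_\nu(\kappa(\bA))\subset\End\bC[W]$.

\smallskip
\emph{Step 1: $\dim C_\nu=|W\nu|$.} The $\fm_\nu$ are the maximal ideals of the center, so $\kappa$ permutes them. The ideal $J_\nu$ is nilpotent modulo $\fm_\nu\oH$, because $I_\nu=\sqrt{\fm_\nu\bA}$. The quotient $\oH/J_\nu=\bC[W]\ltimes\bC^{W\nu}$ is semisimple by Maschke's theorem. So $J_\nu$ is the preimage of the Jacobson radical of $\oH/\fm_\nu\oH$, and $\kappa$ permutes the $J_\nu$ too. If $\kappa^{-1}(J_\nu)=J_{\nu'}$, then $C_\nu\cong\bA/I_{\nu'}$, and comparing codimensions gives $|W\nu'|=|W\nu|$.

\smallskip
\emph{Step 2: $C_\nu$ is the same for all regular $\nu$.} The center $\kappa(\bA^W)=\bA^W$ acts by scalars, so the $2d$ operators $\pi_\nu(\kappa(a_w))$ span $C_\nu$. Their exterior product
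\[
p(\nu)=\bigwedge_{w\in W}\pi_\nu(\kappa(a_w))\in{\textstyle\bigwedge^{2d}}\End\bC[W]
\]
is a homogeneous polynomial in $\nu$ of degree $d\,|R^+|$. If $\nu_0$ lies on a root hyperplane, then $\dim C_{\nu_0}\le d$. After an invertible linear substitution of the $a_w$, at least $d$ factors vanish at $\nu_0$, so $p$ vanishes there to order at least $d$. Hence $p$ is divisible by $\prod_{\beta>0}\beta^{d}$, which has the same degree. Therefore
\[
p(\nu)=\prod_{\beta>0}(\beta,\nu)^{d}\cdot p_0
\]
with $p_0$ constant. For regular $\nu$, the vector $p(\nu)$ spans the line $\bigwedge^{2d}C_\nu$, and this line determines $C_\nu$.

\smallskip
\emph{Step 3: a common eigenvector.} Let $u\in\bC[W]$ be a common eigenvector of this commutative algebra. For regular $\nu$ we have $\bC[W]=\pi_\nu(\oH)u=\bC[W]C_\nu u=\bC[W]u$, so $u$ is a unit. Moreover, $\pi_\nu(\kappa(\om))u$ is bilinear in $(\om,\nu)$ and lies in $\bC u$ for regular $\nu$. It therefore equals $(g(\om),\nu)\,u$ for some $g\in\End V_\bC$ and all $\nu$. This means that $\kappa(\om)u=u\,g(\om)$ in $\oH$, that is,
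\[
\kappa(\om)=u\,g(\om)\,u^{-1}.
\]
In particular $g$ is invertible.

Fix $w$ and write $u^{-1}t_wu=\sum_yb_yt_y$. Applying $\Ad u^{-1}\circ\kappa$ to $t_w\om=w(\om)t_w$ shows that $yg=gw$ whenever $b_y\ne0$. So there is only one term, and its coefficient is $1$ by the trivial character:
\[
u^{-1}t_wu=t_{gwg^{-1}}.
\]
Thus all characters of $W$ agree on $w$ and $gwg^{-1}$, and these elements are conjugate. By Lemma \ref{l:inner}, $g=cx$ with $c\in\bC^\times$ and $x\in W$. The element $z=ut_x$ commutes with every $t_w$, and $\kappa(\om)=c\,z\om z^{-1}$.
\end{proof}

\subsection{Classification of admissible maps}

\begin{theorem}\label{t:main}
Let $\Phi$ be simple, and let $\kappa$ be an admissible automorphism or anti-automorphism of $\bH$, linear or conjugate linear.
\begin{enumerate}
\item There are $c\in\bC^\times$ and a unit $z$ of the center of $\bC[W]$ such that $\kappa(\wti\om)=c\,z\wti\om z^{-1}$ for all $\om\in V$.
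\item If $k$ is nondegenerate, then $c=\pm1$, and $\Ad z^{-1}\circ\kappa$ is given on $V$ by one of the formulas (\ref{e:two}).
\item For any $k$, if $\kappa$ is involutive and $\kappa(V)\subset V+\bC[W]$, then $\kappa$ itself is given by one of the formulas (\ref{e:two}).
\end{enumerate}
\end{theorem}

\begin{proof}
For $\om\in V$, the element $T_\om$ is a real combination of reflections, so every admissible map fixes it. By Lemma \ref{l:tilde}(2), the formulas (\ref{e:two}) are therefore equivalent to $\kappa(\wti\om)=\wti\om$ and $\kappa(\wti\om)=-\wti\om$, respectively. Precomposing $\kappa$ with $\bullet$ or one of its two factors, if necessary, gives a linear admissible automorphism $\kappa'$. It agrees with $\kappa$ on $\om$ and $\wti\om$ for $\om\in V$.

(1) Apply Proposition \ref{p:leading} to the automorphism of $\oH$ induced by $\kappa'$, and then Lemma \ref{l:lower} to $\Ad z^{-1}\circ\kappa'$.

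(2) The automorphism $\Ad z^{-1}\circ\kappa'$ multiplies $[\wti\om,\wti\eta]$ by $c^2$. It also fixes this element, by Lemma \ref{l:tilde}(3). So $c^2=1$, by Lemma \ref{l:tilde}(4).

(3) Section \ref{s:leading} is not needed here. The leading term of $\kappa'$ is an invertible $W$-map $V\to V$, hence a real scalar $c$ by Schur's lemma. Lemma \ref{l:lower} gives $\kappa(\wti\om)=c\,\wti\om$ for $\om\in V$, and $\kappa^2=1$ gives $c=\pm1$.
\end{proof}

\begin{corollary}
If $k$ is nondegenerate, the admissible star operations of $\bH$ are exactly $\Ad z\circ\bullet$ and $\Ad z\circ\star$, where $z$ is a unit of the center of $\bC[W]$ with $z^\bullet=z$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}(2), the admissible conjugate linear anti-automorphisms are these maps, with no condition on $z^\bullet$. The square of either map is $\Ad(z(z^\bullet)^{-1})$. Since $\bC[W]\cap\bA^W=\bC$, it is the identity exactly when $z^\bullet\in\bC z$. In that case a nonzero multiple of $z$ is fixed by $\bullet$.
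\end{proof}

\begin{remark}
The hypothesis on $k$ is necessary. If $k$ is degenerate, the $\wti\om$ commute, and $\om\mapsto\wti\om$ identifies $\oH$ with $\bH$. So for every $c\in\bC^\times$ there is an admissible automorphism $\sigma_c:\wti\om\mapsto c\,\wti\om$. By Theorem \ref{t:main}(1), every admissible star operation is $\Ad z\circ\sigma_c\circ\bullet$. It multiplies the central element $\sum_i\wti\om_i^{\,2}$ by $c^2$, where $\{\om_i\}$ is orthonormal for a $W$-invariant inner product on $V$. This forces $|c|=1$.

For $|c|=1$ and $b^2=c$, the map $\sigma_c\circ\bullet=\sigma_b\circ\bullet\circ\sigma_b^{-1}$ is a star operation, obtained from $\bullet$ by rescaling. If $c^2\ne1$, it differs from both $\bullet$ and $\star$ on the center, so no inner automorphism relates it to them.
\end{remark}

\section{Positive definite forms: the spherical case}\label{s:spherical}

In this section $\Phi$ need not be simple, and $k_\al>0$ for all $\al$. A module is \emph{$\bullet$-unitary} if it has a positive definite hermitian form with $\langle hx,y\rangle=\langle x,h^\bullet y\rangle$. It is \emph{spherical} if it has a nonzero $W$-fixed vector. Let $\overline X(\nu)$ be the simple spherical subquotient of $\bH\otimes_\bA\bC_\nu$. It is killed by the maximal ideal $\fm_\nu\subset\bA^W$ of invariants vanishing at $\nu$.

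\subsection{Invariant functionals}
Let $P=\bH/\sum_w\bH(t_w-1)$, identified with $\bA$ by $a\mapsto a\cdot1$. For $s=s_\al$ with $\al\in\Pi$, relation (\ref{e:rel}) shows that $t_s$ acts by $+1$ and $-1$ on the two summands of
\begin{equation}\label{e:eigen}
P=\bA^s\oplus(\al-k_\al)\bA^s .
\end{equation}
In particular, the $W$-fixed vectors of $P$ form $\bA^W$. So the $W$-fixed vectors of $P/\fm_\nu P$ form a line, which generates this module. It follows that $P/\fm_\nu P$ has a unique maximal submodule. The simple quotient is $\overline X(\nu)$, since $\overline X(\nu)$ is generated by a $W$-fixed vector.

\begin{lemma}\label{l:rec}
For a function $\mu:W\nu\to\bR$, the functional $L_\mu(a)=\sum_{\la\in W\nu}\mu(\la)a(\la)$ on $P$ is invariant under all $t_w$ if and only if
\begin{equation}\label{e:rec}
\big((\al,\la)-k_\al\big)\,\mu(\la)=\big((\al,\la)+k_\al\big)\,\mu(s_\al\la),\qquad\al\in\Pi,\ \la\in W\nu .
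\end{equation}
\end{lemma}

\begin{proof}
By (\ref{e:eigen}), invariance under $t_s$ means that $L_\mu$ kills $(\al-k_\al)\bA^s$. The restriction of $\bA^s$ to $W\nu$ is spanned by the characteristic functions of the sets $\{\la,s\la\}$. Testing on these gives (\ref{e:rec}). If $\la=s\la$, both conditions say that $\mu(\la)=0$.
\end{proof}

\subsection{Unitary spherical modules}

\begin{theorem}\label{t:spherical}
Let $\nu\in V_\bC^\vee$ have dominant real part. Then $\overline X(\nu)$ is $\bullet$-unitary if and only if $\nu$ is real and $(\al,\nu)\ge k_\al$ for all $\al\in\Pi$.
\end{theorem}

\begin{proof}
Suppose $\overline X(\nu)$ is $\bullet$-unitary. Then $V$ acts by commuting self-adjoint operators, so the module is an orthogonal sum of weight spaces with real weights. These weights lie in $W\nu$, so $\nu$ is real. Decompose a nonzero $W$-fixed vector as $v=\sum v_\la$, and set $\mu(\la)=\langle v_\la,v_\la\rangle\ge0$. Then $L_\mu(a)=\langle av,v\rangle$ is invariant, so (\ref{e:rec}) holds.

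If $\mu(\la)>0$ and $(\al,\la)<0$ for some $\al\in\Pi$, the left side of (\ref{e:rec}) is nonzero, so $\mu(s_\al\la)>0$. Finitely many such steps reach the dominant element of the orbit, so $\mu(\nu)>0$. At $\la=\nu$ the right side of (\ref{e:rec}) is nonnegative. Hence $(\al,\nu)\ge k_\al$.

\smallskip
Conversely, suppose $\nu$ is real and satisfies these inequalities. Then $(\beta,\nu)\ge k_\beta$ for all $\beta>0$. Indeed, if $\beta$ is not simple, some simple reflection takes it to a positive root with the same parameter and a smaller value on $\nu$. It follows that
\[
\mu(\la)=\prod_{\beta>0}\Big(1+\frac{k_\beta}{(\beta,\la)}\Big)
\]
is nonnegative on $W\nu$ and positive at $\nu$. It satisfies (\ref{e:rec}), because $s_\al$ permutes $R^+\setminus\{\al\}$. By Lemma \ref{l:rec}, the $\bullet$-invariant form $\langle h_1\cdot1,h_2\cdot1\rangle=L_\mu(h_2^\bullet h_1\cdot1)$ is well defined on $P$. Explicitly,
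\[
\langle a,b\rangle=\sum_{\la\in W\nu}\mu(\la)\,a(\la)\overline{b(\la)},\qquad a,b\in\bA .
\]
This form is nonzero and positive semidefinite, and its radical contains $\fm_\nu P$. Dividing by the radical gives a nonzero $\bullet$-unitary, hence semisimple, quotient of $P/\fm_\nu P$. The only such quotient is $\overline X(\nu)$.
\end{proof}

\end{document}
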